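\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of uniqueness and stability of the\\
self-organizing equilibrium in the Kuramoto MFG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cesaroni and Cirant proved that the ergodic Kuramoto Mean Field Game (MFG) has,
up to translation, only one self-organizing equilibrium when the interaction
parameter $\kappa$ is large, and that this equilibrium has a local turnpike
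property.

We give a short proof of uniqueness which works for every $\kappa$ above the
sharp threshold $\kappa=2$. It consists of a Poincar\'e inequality, obtained by
shifting a Fourier series, and a variance bound, obtained by integrating by
parts. The same two inequalities lead to the turnpike property, again for every
$\kappa>2$.

\medskip\noindent
{\footnotesize\textbf{AMS-Subject Classification}. 35Q89, 49N80, 92B25}
\end{abstract}

\section{Introduction}

The Kuramoto model describes a population of oscillators whose phases attract
each other. The phases stay spread over the circle when the attraction is weak,
and cluster once it exceeds a critical strength; see the survey \cite{ABPRS}. In
the Mean Field Game (MFG) studied by Carmona, Cormier and Soner \cite{CCS}, each
oscillator chooses its own drift, and pays both for its effort and for being out
of phase with the others. They showed that non-uniform stationary equilibria exist
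above a critical interaction strength. They also conjectured that the scalar map
whose fixed points give these equilibria is concave, which implies uniqueness up
to translation.

Uniqueness was first proved by Cesaroni and Cirant \cite{CC}, for the ergodic
game with large interaction. They estimate the derivative of the scalar map in two
asymptotic regimes, by means of a blow-up, barriers for the value function and for
its linearization, and a perturbative analysis near the uniform state. For the
discounted game, H\"ofer \cite{Hofer} excluded non-uniform equilibria below the
threshold, and Munoz \cite{Munoz} proved the concavity conjecture. Munoz writes
the second derivative of the map as a sum of two moments, and finds their signs
through a chain of pointwise shape estimates followed by symmetrization
arguments. He expects his method to apply to the ergodic game as well.

In this paper we show that uniqueness requires no asymptotic analysis, no second
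derivative and, in the ergodic game, no information on the shape of the solutions.

\medskip

We recall the setting of \cite{CC}. Let $\T=\R/2\pi\Z$, identified with
$(-\pi,\pi]$; integrals are over $\T$ unless otherwise indicated. A typical
oscillator follows $dX_t=\alpha_t\,dt+\sqrt2\,dW_t$ and minimizes the long time
average of $\frac12\alpha_t^2+\kappa\int(1-\cos(X_t-y))m(y)\,dy$, where $m$ is the
density of the population and $\kappa>0$. Stationary equilibria correspond to
classical solutions $(u,\lambda,m)$ of
\begin{equation}\label{mfg}
\begin{cases}
-u''+\frac12|u'|^2+\lambda=-\kappa\int\cos(x-y)\,m(y)\,dy\quad\text{in }\T,\\[2pt]
m=e^{-u}\big/\int e^{-u},\qquad u(0)=0 .
\end{cases}
\end{equation}
The translates $(u(\cdot+z)-u(z),\lambda,m(\cdot+z))$ of a solution are again
solutions.

\begin{definition}\upshape
The solution $(0,0,\frac1{2\pi})$ is called \emph{incoherent}. All other
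solutions of \eqref{mfg} are called \emph{self-organizing}.
\end{definition}

Our first result contains \cite[Theorems 1.2 and 2.1]{CC}, where $\kappa$ has to
exceed some unspecified $\kappa_0>4$.

\begin{theorem}\label{main}
If $\kappa\le2$, then \eqref{mfg} has no self-organizing solution. If $\kappa>2$,
it has exactly one up to translation. In the latter case exactly two
self-organizing solutions are even, one with $\int m\cos x\,dx>0$ and one with
$\int m\cos x\,dx<0$.
\end{theorem}

As in \cite{CCS,CC}, the problem reduces to an equation $\gamma=\kappa G(\gamma)$,
where $G(\gamma)$ is the mean of $\cos x$ for a population that responds optimally
to the cost $-\gamma\cos x$. It is enough to know that $G(\gamma)/\gamma$ is
strictly decreasing. Our observation is that the variance of $\cos x$ lies between
the two quantities to be compared:
\begin{equation}\label{sandwich}
G'(\gamma)\ \le\ \Var(\cos)\ <\ \frac{G(\gamma)}{\gamma}\qquad\text{for all }\gamma>0 .
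\end{equation}
Each inequality takes a few lines. We do not obtain the concavity of $G$, which is
a stronger property.

Several ingredients are known. The link with the Mathieu operator and formula
\eqref{Gprime} for $G'$ are in \cite{CC}. The tridiagonal form of this operator in
Fourier variables is classical, see for instance \cite{AS}, and we claim no
priority for the spectral gap bound that we read from it. Identity \eqref{virial}
is the ergodic form of the heat flow identity used in \cite{Hofer}. Identity
\eqref{quartic} is a standard tool for the Derrida--Lebowitz--Speer--Spohn
equation \cite{GST,JM}.

\bigskip

We then turn to the other main result of \cite{CC}, on even solutions of the
finite horizon system
\begin{equation}\label{dyn}
\begin{cases}
-u_t-u_{xx}+\frac12|u_x|^2=-\kappa\cos x\int m(t,y)\cos y\,dy&\text{in }[0,T]\times\T,\\
m_t-m_{xx}-(mu_x)_x=0,\qquad m\ge0,\quad\int m(t,x)\,dx=1 .
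\end{cases}
\end{equation}
Let $\bar m$ be the even self-organizing density with $\int\bar m\cos x\,dx>0$.
Informally, we prove the following; the full statement is Theorem \ref{stab}.

\begin{theorem*}
For every $\kappa>2$ there is $M>1$ such that the solutions of \eqref{dyn} with
$m\le M\bar m$ satisfy
\[
\int\frac{|m(t,x)-\bar m(x)|^2}{\bar m(x)}\,dx\lesssim e^{-\omega t}+e^{-\omega(T-t)},
\]
with $\omega>0$ independent of $T$. For large $\kappa$, both $M$ and $\omega$ can
be taken of order $\kappa^{1/4}$.
\end{theorem*}

As in \cite{CP,CC}, we combine the Lasry--Lions duality identity with a weighted
$L^2$ estimate for the Fokker--Planck equation. The bounds behind
\eqref{sandwich} provide the smallness of the coupling that this requires. The
iteration in time of \cite{CC} is replaced by sign-changing Lyapunov functions, a
usual device for exponential dichotomies. A general local turnpike theorem, under a
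second order condition on the equilibrium, is proved in \cite{CDB}; we do not use
it.

\bigskip

Section \ref{sstat} contains the entire proof of Theorem \ref{main}, and Section
\ref{sdyn} deals with stability. In the appendix we estimate two constants for
large $\kappa$, and show that the argument also gives the uniqueness statement of
\cite{Munoz} for the discounted game.

\section{Self-organizing equilibria of the ergodic problem}\label{sstat}

For $\gamma\in\R$, consider the problem
\begin{equation}\label{hj}
-u''+\tfrac12|u'|^2+\lambda=-\gamma\cos x\quad\text{in }\T,\qquad
m=e^{-u}\Big/\int e^{-u},\qquad u(0)=0 .
\end{equation}
In terms of $\varphi=\sqrt m$, it reads
\begin{equation}\label{mathieu}
-2\varphi''-\gamma\cos x\,\varphi=\lambda\varphi,\qquad\varphi>0,\qquad\int\varphi^2=1 .
\end{equation}
We use the following textbook facts \cite[Sections XII.2 and XIII.16]{RS}. The
lowest eigenvalue of $-2\partial_x^2-\gamma\cos x$ on $\T$ is simple, and it is the
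only one with a positive eigenfunction. Being simple, it depends analytically on
$\gamma$, together with its normalized positive eigenfunction. Thus \eqref{hj} has
a unique solution $(u_\gamma,\lambda_\gamma,m_\gamma)$. It is smooth in
$(\gamma,x)$ and, by uniqueness, even in $x$. The function $u_\gamma$ is constant
only for $\gamma=0$. Set
\[
G(\gamma):=\int m_\gamma(x)\cos x\,dx .
\]

We drop the index $\gamma$, and write $\av f=\int fm\,dx$ and
$\Var(f)=\av{f^2}-\av f^2=\min_{c\in\R}\av{(f-c)^2}$. Since $m'=-u'm$, for smooth
functions $f,h$ on $\T$ we have
\begin{equation}\label{ibp}
\av{u'f}=\av{f'},\qquad\av{h\,Lf}=\av{h'f'},\qquad\text{where }Lf:=-f''+u'f' .
\end{equation}
The next two propositions give the two halves of \eqref{sandwich}.

\begin{proposition}[Poincar\'e inequality]\label{poinc}
For every $\gamma$ and every $h\in H^1(\T)$,
\begin{equation}\label{P}
\Var(h)\le\av{|h'|^2}.
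\end{equation}
As a consequence, $G'(\gamma)\le\Var(\cos)$. Moreover, $G'(0)=\frac12$.
\end{proposition}

\begin{proof}
For complex valued $f\in H^1(\T)$, let
\[
q(f):=\int 2|f'|^2-(\gamma\cos x+\lambda)|f|^2\,dx .
\]
By \eqref{mathieu} and an integration by parts, $q(h\varphi)=2\av{|h'|^2}$. In
particular $q\ge0$.

Assume that $\int f=0$, and write $f=f_++f_-$, where
$f_\pm=\sum_{\pm n\ge1}c_ne^{inx}$. Multiplication by $\cos x$ moves frequencies by
one unit only, so $q(f)=q(f_+)+q(f_-)$. Multiplication by $e^{\mp ix}$ does not
change $|f_\pm|$, so
\[
q(f_\pm)\ \ge\ q(f_\pm)-q(e^{\mp ix}f_\pm)
=4\pi\sum_{\pm n\ge1}\big(n^2-(|n|-1)^2\big)|c_n|^2\ \ge\ 2\int|f_\pm|^2 .
\]
Hence $q(f)\ge2\int|f|^2$. Given $h$, apply this to $f=(h-c)\varphi$, with the
constant $c$ chosen so that $\int f=0$. We get
$\av{|h'|^2}\ge\av{(h-c)^2}\ge\Var(h)$, which is \eqref{P}.

Now let $v=\partial_\gamma u-\av{\partial_\gamma u}$. Differentiating \eqref{hj} in
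$\gamma$ gives $\partial_\gamma m=-vm$ and
$Lv+\partial_\gamma\lambda=-\cos x$. As $\av v=0$, \eqref{ibp} yields
\begin{equation}\label{Gprime}
G'=-\av{v\cos x}=\av{v\,Lv}=\av{|v'|^2}\ge0 .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{P},
\[
(G')^2=\av{v\cos x}^2\le\Var(\cos)\Var(v)\le\Var(\cos)\,G' ,
\]
so $G'\le\Var(\cos)$. At $\gamma=0$ we have $u=0$ and $v=-\cos x$, whence
$G'(0)=\frac12$.
\end{proof}

\begin{proposition}[Variance bound]\label{var}
For every $\gamma>0$, we have $\gamma\Var(\cos)<G(\gamma)$.
\end{proposition}

\begin{proof}
Differentiating \eqref{hj} in $x$ gives $Lu'=\gamma\sin x$. Therefore, by
\eqref{ibp},
\begin{equation}\label{virial}
\av{|u''|^2}=\av{u'\,Lu'}=\gamma\av{u'\sin x}=\gamma\av{\cos x}=\gamma G .
\end{equation}
Taking $f=(u')^3$ in \eqref{ibp}, we also find $\av{|u'|^4}=3\av{|u'|^2u''}$, so
that
\begin{equation}\label{quartic}
\big\langle(u''-\tfrac12|u'|^2)^2\big\rangle
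=\av{|u''|^2}-\tfrac1{12}\av{|u'|^4}<\av{|u''|^2} .
\end{equation}
The inequality is strict because $u$ is not constant. By \eqref{hj}, the left hand
side equals $\av{(\gamma\cos x+\lambda)^2}$, which is at least
$\gamma^2\Var(\cos)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,\lambda,m)$ solve \eqref{mfg}, and write
$\kappa\int e^{iy}m(y)\,dy=\gamma e^{iz}$ with $\gamma\ge0$. The right hand side of
the equation is then $-\gamma\cos(x-z)$. After a translation by $z$, the solution is
therefore $(u_\gamma,\lambda_\gamma,m_\gamma)$, and $\gamma=\kappa G(\gamma)$.
Conversely, since $m_\gamma$ is even, every root of this equation gives a solution
of \eqref{mfg}. The root $\gamma=0$ gives the incoherent one. So the
self-organizing solutions, up to translation, correspond to the roots of
\begin{equation}\label{fix}
\frac{G(\gamma)}{\gamma}=\frac1\kappa,\qquad\gamma>0 .
\end{equation}

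By Propositions \ref{poinc} and \ref{var}, $\gamma G'<G$ on $(0,\infty)$, that is,
$G(\gamma)/\gamma$ has negative derivative. This ratio tends to $G'(0)=\frac12$ as
$\gamma\to0$, because $G(0)=0$. It tends to $0$ as $\gamma\to\infty$, because
$|G|\le1$. Hence \eqref{fix} has no root if $\kappa\le2$, and exactly one if
$\kappa>2$.

Finally, an even self-organizing solution has $z\in\{0,\pi\}$. Both values give
even solutions, with $\int m\cos x\,dx=\gamma/\kappa$ and $-\gamma/\kappa$
respectively.
\end{proof}

\section{Local stability of the self-organizing equilibrium}\label{sdyn}

Let $\kappa>2$, let $\gamma$ be the root of \eqref{fix}, and set
$(\bar u,\bar\lambda,\bar m)=(u_\gamma,\lambda_\gamma,m_\gamma)$. In this section
$\av\cdot$ and $\Var$ refer to $\bar m$. For a classical solution $(u,m)$ of
\eqref{dyn}, we measure the distance from the equilibrium as in \cite{CC}:
\[
X(t)=\int\frac{|m-\bar m|^2}{\bar m}\,dx,\qquad
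Y(t)=\int|u_x-\bar u'|^2\,\bar m\,dx,\qquad\Phi=Y+QX,
\]
where $Q=\kappa\int_{-\pi}^\pi x^4\bar m\,dx$. Adding a function of time to $u$, as
is done in \cite[Section 3]{CC}, does not affect these quantities. Let
$K=4(\Phi(0)+\Phi(T))$.

\begin{theorem}\label{stab}
\textup{(i)} For every $\kappa>2$ there exist $M>1$ and $\omega,C>0$, depending
only on $\kappa$, with the following property. If $(u,m)$ solves \eqref{dyn} and
$m\le M\bar m$ in $[0,T]\times\T$, then for all $t\in[0,T]$, with
$\ell=(\log2)/\omega$,
\begin{align}
\frac1\ell\int_t^{\min\{t+\ell,T\}}\Phi(s)\,ds&\le K\big(e^{-\omega t}+e^{-\omega(T-t)}\big),\label{ave}\\
X(t)&\le CK\big(e^{-\omega t}+e^{-\omega(T-t)}\big).\label{ptw}
\end{align}
\textup{(ii)} For every $c>0$ there exist $\kappa_1,\omega_0,C>0$, depending only
on $c$, such that for $\kappa\ge\kappa_1$ this property holds with
$M=c\kappa^{1/4}$ and $\omega=\omega_0\kappa^{1/4}$.
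\end{theorem}

\begin{remark}\upshape
Part (ii) contains \cite[Theorem 3.1]{CC}. There $c=\sqrt{C_P/Q}$ with $C_P$
independent of $\kappa$, and this is bounded for large $\kappa$ by Lemma
\ref{large}. The bound corresponding to \eqref{ptw} in \cite{CC} has an additional
factor $\kappa^{1/4}+1$.
\end{remark}

Let $g$ be the largest constant such that $g\Var(h)\le\av{|h'|^2}$ for all
$h\in H^1(\T)$, and let $\rho=\kappa\Var(\cos)>0$. Propositions \ref{poinc} and
\ref{var}, together with \eqref{fix}, say that
\begin{equation}\label{key}
\rho<1\le g .
\end{equation}
Put $w=u-\bar u$ and $P(t)=\int w\,(m-\bar m)\,dx$.

\begin{lemma}\label{lyap}
Assume that $m\le M\bar m$ with $M\ge1$, and let $A\ge2M-1$. Then $W=X+AP$
satisfies
\[
W'\le-(g-A\rho)X-\frac{A-2M+1}{2}\,Y,\qquad
|W|\le\Big(\frac1Q+\frac{A}{2\sqrt{gQ}}\Big)\Phi .
\]
\end{lemma}

\begin{proof}
Let $h=m/\bar m-1$, so that $\av h=0$, $X=\av{h^2}$ and $P=\av{wh}$. Then
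$P^2\le X\Var(w)\le XY/g$, and the bound on $|W|$ follows from
$2\sqrt{QXY}\le\Phi$.

Let $a(t)=\av{h\cos x}$ and $D(t)=\int(m+\bar m)w_x^2\,dx\ge Y(t)$. Subtracting the
stationary equations from \eqref{dyn} gives
\begin{align*}
w_t&=-w_{xx}+\tfrac12(u_x+\bar u')w_x-\bar\lambda+\kappa a\cos x,\\
m_t&=(m-\bar m)_{xx}+(mu_x-\bar m\bar u')_x=(\bar mh_x+mw_x)_x .
\end{align*}
Multiply the first line by $m-\bar m$ and the second by $w$, add and integrate.
Since $a^2\le\Var(\cos)X$, we obtain
\[
P'=\kappa a^2-\tfrac12D\le\rho X-\tfrac12D .
\]
Multiplying the second line by $2h$ and using Young's inequality, we get
\[
X'=-2\av{h_x^2}-2\int mw_xh_x\,dx
\le-\av{h_x^2}+\int\frac{m^2}{\bar m}\,w_x^2\,dx\le-gX+(M-\tfrac12)D .
\]
In the last step we used that $\frac{s^2}{1+s}\le\frac{M^2}{1+M}\le M-\frac12$ for
$s=m/\bar m\in[0,M]$. The bound on $W'$ follows by combining the two estimates.
\end{proof}

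\begin{proof}[Proof of Theorem \ref{stab}]
We first choose $A_1<A_2$ and $\delta,B>0$ such that the functions $W_i=X+A_iP$
satisfy
\begin{equation}\label{WW}
W_i'\le-\delta\Phi,\qquad|W_i|\le B\Phi,\qquad i=1,2 .
\end{equation}
In case (i), \eqref{key} allows us to pick $M>1$ and $2M-1<A_1<A_2<1/\rho$. Lemma
\ref{lyap} then gives \eqref{WW}, with $\delta$ and $B$ depending only on $\kappa$.

In case (ii), take $A_1=3M$ and $A_2=4M$. For large $\kappa$, Lemma \ref{large}
gives $g\ge\frac14\kappa^{1/2}$ and $\frac1{64}\le Q\le\frac34\pi^4$. Hence
$M\ge1$ and $g-4M\rho\ge\frac12MQ$ for $\kappa\ge\kappa_1(c)$. Lemma \ref{lyap} now
gives \eqref{WW} with $\delta=M/2$ and $B=64+32c$.

In both cases set $\omega=\delta/B$. Then $W_i'\le-\omega|W_i|$, so both
$e^{\omega t}W_i$ and $e^{-\omega t}W_i$ are nonincreasing. Therefore
\begin{equation}\label{two}
-B\,\Phi(T)\,e^{-\omega(T-t)}\le W_i(t)\le B\,\Phi(0)\,e^{-\omega t}.
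\end{equation}
Let $\tau=\min\{t+\ell,T\}$. By \eqref{WW}, \eqref{two} and $e^{\omega\ell}=2$,
\[
\frac1\ell\int_t^\tau\Phi\,ds\le\frac{W_1(t)-W_1(\tau)}{\delta\ell}
\le\frac{\Phi(0)e^{-\omega t}+2\Phi(T)e^{-\omega(T-t)}}{\log2},
\]
which proves \eqref{ave} because $2/\log2<4$. Finally,
$(A_2-A_1)X=A_2W_1-A_1W_2$, so \eqref{two} gives \eqref{ptw} with
$C=A_2B/(A_2-A_1)$. In case (ii) this is $4B$, which depends only on $c$.
\end{proof}

\appendix
\section{Estimates for large interaction and the discounted game}

The first lemma is needed only for Theorem \ref{stab}(ii). We keep the notation of
Section \ref{sdyn}.

\begin{lemma}\label{large}
For large $\kappa$, we have $g\ge\frac14\kappa^{1/2}$ and
$\frac1{64}\le Q\le\frac34\pi^4$.
\end{lemma}

\begin{proof}
The Gaussian $\psi=e^{-\sqrt\gamma\,x^2/4}$ solves
$-2\psi''+\frac\gamma2x^2\psi=\sqrt\gamma\,\psi$ on $\R$. Multiply \eqref{mathieu}
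by $\psi$, integrate over $\R$ and use $1-\cos x\le x^2/2$. This gives
$\bar\lambda+\gamma\le\sqrt\gamma$. Testing \eqref{mathieu} with $\varphi$ on $\T$,
we deduce
\begin{equation}\label{energy}
\tfrac12\av{|\bar u'|^2}+\gamma(1-G)=\bar\lambda+\gamma\le\sqrt\gamma .
\end{equation}
The root $\gamma$ of \eqref{fix} tends to infinity with $\kappa$. So, for large
$\kappa$, we have $G\ge\frac12$ and $\frac\kappa2\le\gamma\le\kappa$.

An odd $f\in H^1(\T)$ vanishes at $\pm\pi$, and extends by zero to an odd function
in $H^1(\R)$. On odd functions, the lowest eigenvalue of $-\partial_x^2+b^2x^2$ is
$3b$ for $b>0$. Taking $b=\sqrt\gamma/\pi$, and using \eqref{energy} and
$1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$, we get
\[
q(f)\ge\Big(\frac6\pi-1\Big)\sqrt\gamma\int|f|^2 .
\]
The same holds for even $f$ with $\int f=0$, since $f_+-f_-$ is then odd and has the
same norm and the same value of $q$ as $f$. As even and odd functions are
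orthogonal for $q$, it holds whenever $\int f=0$. Taking $f=(h-c)\varphi$ as in
Proposition \ref{poinc}, we conclude that
$g\ge(\frac3\pi-\frac12)\sqrt\gamma\ge\frac14\kappa^{1/2}$.

Next, by \eqref{key} and \eqref{energy},
\[
\frac4{\pi^4}\,Q\le\kappa\av{(1-\cos x)^2}=\rho+\kappa(1-G)^2\le1+\frac\kappa\gamma\le3 .
\]
Finally, $G=\av{\bar u'\sin x}$, so
$\frac1{16}\le G^4\le\av{|\bar u'|^2}^2\av{x^4}\le4\gamma\av{x^4}\le4Q$.
\end{proof}

We close with the discounted game of \cite{CCS,Munoz}, with time rescaled so that
the noise is $\sqrt2\,dW_t$. Nothing above depends on this part. For $\beta>0$ and
$\gamma\ge0$, replace \eqref{hj} by
\begin{equation}\label{disc}
\beta u-u''+\tfrac12|u'|^2=-\gamma\cos x\quad\text{in }\T,\qquad m=e^{-u}\Big/\int e^{-u}.
\end{equation}
By the maximum principle and the implicit function theorem, \eqref{disc} has a
unique solution, which is even in $x$ and smooth in $(\gamma,x)$; see
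\cite[Proposition 2.1]{Munoz}. Define $G$, $L$, $\av\cdot$ and $\Var$ as in Section
\ref{sstat}. Self-organizing equilibria correspond again to the roots of
\eqref{fix}. The Fourier argument is no longer available, and the following lemma
takes its place.

\begin{lemma}\label{discP}
For the solution of \eqref{disc}, inequality \eqref{P} holds for all even $h$.
\end{lemma}

\begin{proof}
The function $p=u'$ solves $\beta p-p''+pp'=\gamma\sin x$ with $p(0)=p(\pi)=0$, so
$p\ge0$ on $[0,\pi]$ by the maximum principle. We claim that
\begin{equation}\label{lean}
p(x)\le p(y)\qquad\text{whenever }0\le x\le y\le\pi-x .
\end{equation}
Otherwise, $p(y)-p(x)$ has a negative minimum on this triangle, at a point with
$0<x<y$. From there we may decrease $x$, decrease $y$, or move either way along
$(1,-1)$. Hence $p'(x)\ge0\ge p'(y)$ and $p''(y)\ge p''(x)$. Subtracting the
equations at $y$ and $x$ gives $\gamma(\sin y-\sin x)\le\beta(p(y)-p(x))<0$, which
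is impossible on the triangle.

We must show that the first positive Neumann eigenvalue $\mu_1$ of $L$ on $(0,\pi)$
is at least $1$. Write the solution of $Lf=\mu f$, $f(0)=1$, $f'(0)=0$ as
$f=r\cos\vartheta$, $f'=-r\sin\vartheta$, with $\vartheta(0)=0$. By Sturm's theory
\cite[Chapter 8]{CL}, $\vartheta(\pi)$ is strictly increasing in $\mu$ and equals
$\pi$ at $\mu=\mu_1$. So we take $\mu=1$ and prove that $\vartheta(\pi)\le\pi$. In
this case
\[
\vartheta'=1+z,\qquad z:=p\sin\vartheta\cos\vartheta .
\]
Thus $\vartheta$ increases to $\frac\pi2$ on some interval $[0,x_0]$, on which
$z\ge0$ and $\vartheta(x)\ge x$. The map $y(x)=\pi+x-2\vartheta(x)$ has
$y'=-(1+2z)$, sends $[0,x_0]$ onto $[x_0,\pi]$, and satisfies $x\le y(x)\le\pi-x$.
Define $\eta$ on $[x_0,\pi]$ by $\eta(y(x))=\pi-\vartheta(x)$. By \eqref{lean},
\[
\eta'(y)=\frac{1+z(x)}{1+2z(x)}\ge1-z(x)\ge1+p(y)\sin\eta(y)\cos\eta(y).
\]
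So $\eta$ is a supersolution of the equation for $\vartheta$, and
$\eta(x_0)=\vartheta(x_0)$. Therefore $\vartheta(\pi)\le\eta(\pi)=\pi$.
\end{proof}

\begin{theorem}[Munoz \cite{Munoz}]
The discounted game has no self-organizing stationary equilibrium if
$\kappa\le2(1+\beta)$, and exactly one up to translation if $\kappa>2(1+\beta)$.
\end{theorem}

\begin{proof}
The even function $v=\partial_\gamma u-\av{\partial_\gamma u}$ solves
$\beta v+Lv=G-\cos x$. As in \eqref{Gprime}, and by Lemma \ref{discP},
\[
G'=-\av{v\cos x}=\beta\av{v^2}+\av{|v'|^2}\ge(1+\beta)\Var(v).
\]
The Cauchy--Schwarz inequality then gives $(1+\beta)G'\le\Var(\cos)$. At $\gamma=0$
we have $v=-\cos x/(1+\beta)$, so $G'(0)=\frac1{2(1+\beta)}$.

For $\gamma>0$, let $I=\av{|u'|^2}$ and $J=\av{|u''|^2}$. Identity \eqref{virial}
becomes $J+\beta I=\gamma G$, while \eqref{quartic} is unchanged. Since
$\gamma\cos x=(u''-\frac12|u'|^2)-\beta u$, the triangle inequality,
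\eqref{quartic} and Lemma \ref{discP} for $h=u$ give
\[
\gamma^2\Var(\cos)<\big(\sqrt J+\beta\sqrt I\big)^2\le(1+\beta)(J+\beta I)=(1+\beta)\gamma G .
\]
Hence $\gamma G'<G$, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
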